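\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\wt}{\widetilde}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\cl}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cg}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\erg}{\rho^{\mathrm{erg}}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
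\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Gluing of orbits and the shape of rotation sets in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for the full homological rotation set of an arbitrary homeomorphism isotopic to the identity of a closed hyperbolic surface. Up to a part lying in a totally isotropic subspace, this set is a finite union of joins of a convex set with a subset of that subspace. It is a finite union of convex sets as soon as the intersection form has a kernel of dimension at most one on its span. This condition is optimal. In every genus at least two, we construct a smooth, area-preserving, transitive diffeomorphism whose rotation set is not even a countable union of convex sets, which answers a question of Garc\'ia-Sassi, Guih\'eneuf and Lessa in the negative. The structure theorem is proved by enclosing typical points in \emph{cages} made of horseshoes, at which orbits can be cut and glued with a bounded error.
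\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable hyperbolic surface of genus $g\ge2$, with universal cover $\tS$ and deck group $\Gamma$. A homeomorphism $f\in\Homeo_0(S)$, that is, isotopic to the identity, has exactly one lift $\tf$ commuting with $\Gamma$. This lift moves points by a bounded distance, and it has a fixed point by the Lefschetz formula.

\subsection{Homological rotation sets}

Integration of closed one-forms provides a Lipschitz map $\Theta:\tS\to H_1(S,\R)$ such that $\Theta(Gy)=\Theta(y)+[G]$ for all $G\in\Gamma$. The \emph{displacement} of $x\in S$ in time $n\in\Z$ is
\[\psi_n(x)=\Theta(\tf^n(\tx))-\Theta(\tx),\]
where $\tx$ is any lift of $x$. We write $\psi=\psi_1$, and $\wedge$ for the intersection form.

\begin{definition}[Rotation sets]
The \emph{rotation set} $\rho(f)$ is the set of limits of sequences $\psi_{n_k}(x_k)/n_k$ with $x_k\in S$ and $n_k\to+\infty$. The \emph{ergodic rotation set} $\erg(f)$ is the set of vectors $\rho(\mu)=\int\psi\dd\mu$, for $\mu$ an ergodic invariant probability measure.
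\end{definition}

The set $\rho(f)$ is compact, and $\erg(f)\subset\rho(f)\subset\conv\erg(f)$ \cite{Pol}. On the torus it is convex \cite{MZ}.

In higher genus, the ergodic rotation set was described by Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}. Typical orbits with positive speed follow geodesics, and two ergodic measures are \emph{dynamically transverse} when their geodesics cross. The measures that are transverse to at least one measure split into the connected components of this relation, the \emph{chaotic classes} $\cl_i$, $i\in I^+$. Put $\rho_i=\{\rho(\mu)\mid\mu\in\cl_i\}$, and let $\rho^1$ be the set of rotation vectors of all other ergodic measures. By the main theorem of \cite{GGL}, there are at most $2g-2$ chaotic classes, each $\overline{\rho_i}$ is convex and contains $0$, and $\rho^1$ lies in at most $3g-3$ lines and is $\wedge$-orthogonal to $\erg(f)$.

These authors ask whether there is a similar description of $\rho(f)$, and specifically whether $\rho(f)$ is a finite union of convex sets \cite[Section 1.7, Question C]{GGL}. To our knowledge, two cases are settled, both positively. Alonso, Brum and Passeggi \cite{ABP} treat an open and dense subset of $\Homeo_0(S)$. Guih\'eneuf \cite{Gb} treats the homeomorphisms with \emph{big rotation set}, for which $\rho(f)$ spans $H_1(S,\R)$; he obtains an optimal bound on the number of pieces, and convexity when $f$ is moreover transitive.

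\subsection{The structure theorem}

Our first result has no hypothesis on $f$. Let
\[W=\operatorname{span}\rho^1,\qquad Q=\overline{\conv\rho^1},\qquad C_J=\conv\bigcup_{i\in J}\overline{\rho_i}\quad(\varnothing\ne J\subset I^+).\]
The subspace $W$ is totally isotropic, and the sets $Q$ and $C_J$ are compact, convex and contain $0$. The \emph{join} $C*B$ of two sets is the union of the segments $[c,b]$ with $c\in C$ and $b\in B$.

\begin{mainthm}[Shape of rotation sets]\label{thm:A}
For every $f\in\Homeo_0(S)$, there are a family $\mathcal J$ of nonempty subsets of $I^+$, and compact sets $B_J\subset Q$, star-shaped about $0$, such that
\[\rho(f)=\big(\rho(f)\cap Q\big)\cup\bigcup_{J\in\mathcal J}C_J*B_J .\]
\end{mainthm}

Thus, apart from the presence of finitely many pieces, any lack of convexity comes from the subspace $W$.

\begin{maincor}\label{cor:B}
Let $f\in\Homeo_0(S)$ and $V=\operatorname{span}\rho(f)$.
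\begin{enumerate}
\item The image of $\rho(f)$ in $H_1(S,\R)/W$ is a union of at most $2^{2g-2}$ compact convex sets containing $0$.
\item If $r\in\rho(f)\setminus W$, then $[0,r]\subset\rho(f)$.
\item If $\dim W\le1$, then $\rho(f)$ itself is a union of at most $2^{2g-2}$ compact convex sets containing $0$. This is the case whenever the kernel of $\wedge|_V$ has dimension at most $1$, and in particular whenever $\dim V\ge2g-1$.
\end{enumerate}
\end{maincor}

Homeomorphisms with big rotation set satisfy $W=\{0\}$. That case of Theorem~\ref{thm:A} is close to the theory of heteroclinic connections between chaotic classes of \cite{Ga}. For general $W$ one must also keep track of the time and the displacement that an orbit accumulates outside the chaotic classes. We do so with a gluing statement, Proposition~\ref{prop:glue}, whose proof uses only plane topology once the horseshoes of Guih\'eneuf and Militon \cite{GM} are granted. The forcing theory of Le Calvez and Tal \cite{LCT1,LCT2} enters only through \cite{GGL} and \cite{GM}. Our way of handling rectangles is the ``stretching along paths'' of \cite{PZ}, and enclosing points by crossing stable and unstable sets is a familiar device in rotation theory; see for instance \cite{AZJ}.

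\subsection{Rotation sets with uncountably many convex pieces}

Inside $W$, finiteness fails. Call $\D\subset[0,\infty)^2$ a \emph{lower set} if it contains both half-axes and at least one other point, and if $[0,s]\times[0,t]\subset\D$ whenever $(s,t)\in\D$.

\begin{mainthm}[Realization of lower sets]\label{thm:C}
For every $g\ge2$ and every lower set $\D$, there is a $C^\infty$ flow on $S$, preserving a smooth area form and having finitely many rest points, whose time-one map $f$ is topologically transitive and satisfies
\[\erg(f)=\{0,u_0,u_1\},\qquad
\rho(f)=\overline{\Big\{\frac{su_0+tu_1}{1+s+t}\ \Big|\ (s,t)\in\D\Big\}}\]
for some linearly independent $u_0,u_1\in H_1(S,\R)$.
\end{mainthm}

The choice $\D=\{4st\le1\}$ gives
\begin{equation}\label{eq:sqrt}
\rho(f)=\big\{au_0+bu_1\mid a,b\ge0,\ \sqrt a+\sqrt b\le1\big\}.
\end{equation}
A convex subset of this set contains at most one point of the curve $\sqrt a+\sqrt b=1$. So this set is not a countable union of convex sets, and \emph{the answer to the question of \cite{GGL} is negative in every genus}. The threshold in Corollary~\ref{cor:B} is also exact.

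\begin{maincor}[Sharpness]\label{cor:D}
Let $h\ge0$ and $d\ge2$ with $h+d\le g$. There is $f\in\Homeo_0(S)$ such that $V=\operatorname{span}\rho(f)$ has dimension $2h+d$, the kernel of $\wedge|_V$ has dimension $d$, and $\rho(f)$ is not a countable union of convex sets. In particular this happens with $\dim V=2g-2$.
\end{maincor}

The flows combine two classical ingredients: Veech's skew products over rotations \cite{Vee}, realized on slit tori as in \cite{MT}, and rest points that slow the orbits down \cite{Oxt,Koc}. An orbit can pass from the behaviour $u_0$ to the behaviour $u_1$ only at a sparse sequence of time scales. We tune each scale so that it contributes one prescribed quadrilateral to the rotation set.

\subsection{Some open questions}

We do not answer the following questions.
\begin{enumerate}[label=\Alph*)]
\item Is $\rho(f)$ always star-shaped about $0$? Theorem~\ref{thm:A} leaves only the points of $\rho(f)\cap Q$ undecided.
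\item Is $\rho(f)$ a finite union of convex sets when every non-chaotic measure of positive speed is tracked by a closed geodesic?
\item What is the best bound in Corollary~\ref{cor:B}? Exponential growth in $g$ is unavoidable \cite{ABP}.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results we quote. Cages and gluing occupy Section~\ref{sec:cages}. We deduce Theorem~\ref{thm:A} and Corollary~\ref{cor:B} in Section~\ref{sec:shape}, and construct the examples in Section~\ref{sec:ex}.

\section{Tracking geodesics and horseshoes}\label{sec:prelim}

\subsection{Preliminaries on tracking geodesics}

Two geodesics \emph{cross} if they intersect transversally. A geodesic $\gamma_x$ of $S$ \emph{tracks} $x$ if, for some $\vartheta>0$ and suitable lifts, $\dist(\tf^n(\tx),\wt\gamma_x(n\vartheta))=o(|n|)$ as $n\to\pm\infty$. In that case $\tf^{\pm n}(\tx)$ converges to the two endpoints of $\wt\gamma_x$.

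\begin{theorem}[{\cite[Theorems B, C, F and 5.8, Propositions 4.6 and 4.7]{GGL}}]\label{thm:GGL}
\leavevmode
\begin{enumerate}
\item The set of points with a tracking geodesic is Borel, and $\gamma_x$ can be chosen to depend on $x$ in a Borel way. If an ergodic measure $\mu$ gives this set measure $0$, then $\rho(\mu)=0$. Otherwise the closure of $\dot\gamma_x(\R)$ in $\mathrm T^1S$ is almost everywhere equal to a set $\dot\Lambda_\mu$.
\item Suppose that $\mu_1$ and $\mu_2$ are dynamically transverse, i.e.\ that a geodesic of $\dot\Lambda_{\mu_1}$ crosses one of $\dot\Lambda_{\mu_2}$. Then the tracking geodesics of typical points have crossing lifts $\wt\gamma_1,\wt\gamma_2$. There are periodic points whose tracking geodesic has one lift arbitrarily close to $\wt\gamma_1$ and another arbitrarily close to $\wt\gamma_2$.
\item There are at most $2g-2$ chaotic classes,\footnote{In \cite{GGL}, measures whose tracking geodesics have the same closure in $S$ are also declared equivalent. This does not change the chaotic classes: two such measures are either transverse to each other, or transverse to the same measures.} and each $\overline{\rho_i}$ is convex and contains $0$.
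\item If $\rho(\mu_1)\wedge\rho(\mu_2)\ne0$, then $\mu_1$ and $\mu_2$ are dynamically transverse.
\end{enumerate}
\end{theorem}

Let $\G_i$ be the countable set of closed geodesics that cross themselves and track a periodic orbit whose measure lies in $\cl_i$, and let $\G=\bigcup_i\G_i$. We say that $\mu$ \emph{crosses} a closed geodesic $\ell$ if $\gamma_x$ crosses $\ell$ for $\mu$-almost every $x$.

A measure that crosses some $\ell\in\G_i$ belongs to $\cl_i$. Conversely, by item (2):
\begin{equation}\label{eq:both}
\text{two transverse measures of $\cl_i$ both cross some $\ell\in\G_i$.}
\end{equation}
Indeed, lifts close to $\wt\gamma_1$ and $\wt\gamma_2$ cross each other, and cross $\wt\gamma_2$ and $\wt\gamma_1$ respectively.

Let $X_i$ be the set of points having a tracking geodesic that crosses an element of $\G_i$ and no element of $\G_{i'}$ for $i'\neq i$. The sets $X_i$ are Borel, invariant and pairwise disjoint. For $\mu$ ergodic, $\mu(X_i)=1$ if $\mu\in\cl_i$, and $\mu(X_i)=0$ otherwise.

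\begin{lemma}\label{lem:segment}
For every ergodic measure $\mu$, one has $[0,\rho(\mu)]\subset\rho(f)$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.2]{GM}, there is a constant $c(S)$ such that the convex hull of any path connected fundamental domain of $\Gamma$ lies in the $c(S)$-neighbourhood of that domain. We may assume $\rho(\mu)\ne0$. Let $x$ be $\mu$-typical, and let $P$ be a bounded path connected fundamental domain containing $\tx$. It also contains a fixed point $o$ of $\tf$.

Fix $\lambda\in[0,1]$. By tracking, $\tf^{\lfloor\lambda n\rfloor}(\tx)$ is at distance $o(n)$ from the geodesic segment $[o,\tf^n(\tx)]$, hence from the fundamental domain $\tf^n(P)$. So there are points $y_n$ with $\psi_n(y_n)=\psi_{\lfloor\lambda n\rfloor}(x)+o(n)=\lambda n\rho(\mu)+o(n)$.
\end{proof}

\subsection{Preliminaries on rotational horseshoes}

A \emph{rectangle} is an embedded copy of $[0,1]^2$ in $\tS$, with its labelled sides. A path in it is \emph{vertical} if it joins the bottom to the top, and \emph{horizontal} if it joins the left side to the right side. A compact subset of the rectangle is \emph{vertical} if it meets every horizontal path, and \emph{horizontal} if it meets every vertical path.

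It is classical that a vertical subset contains a continuum joining the bottom to the top. Hence \emph{every neighbourhood of a vertical subset contains a vertical path}, and likewise for horizontal subsets. In particular, a vertical subset meets every horizontal subset.

Write $R\Rightarrow R'$ if every vertical path of $R$ meets every horizontal path of $R'$. This holds when the intersection of $R$ with $R'$ is Markovian in the sense of \cite{GM,GGL}, since a vertical path of $R$ then contains a vertical path of $R'$. The relation is preserved by homeomorphisms of $\tS$. It is also transitive: if $R\Rightarrow R'\Rightarrow R''$, a vertical path of $R$ and a horizontal path of $R''$ intersect $R'$ in a vertical and a horizontal subset, so they meet.

\begin{theorem}[{\cite[Theorem E]{GM}}]\label{thm:GM}
For each $\ell\in\G$ there are a rectangle $R_\ell$, an integer $j\ge1$, and $U,T\in\Gamma$, where $T\neq\mathrm{Id}$ has a lift of $\ell$ as its axis, such that
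\[\tf^j(R_\ell)\Rightarrow UR_\ell\qquad\text{and}\qquad\tf^j(R_\ell)\Rightarrow TUR_\ell .\]
\end{theorem}

More precisely, the cited theorem assumes that $\ell$, with a speed equal to its length, belongs to the homotopic rotation set. This holds for a suitable iterate of $f$, because $\ell$ tracks a periodic orbit and that set is star-shaped \cite[Theorem A]{GM}. The theorem then writes $T=T_1T_2$ and provides Markovian intersections for a list of deck transformations that includes $T_1$ and $T_1T_2T_1$. We take $U=T_1$.

\section{Cages and gluing of orbits}\label{sec:cages}

Fix the rectangles $R_\ell$. An \emph{$\ell$-rectangle} is a rectangle $G\tf^n(R_\ell)$ with $G\in\Gamma$ and $n\in\Z$. Balls of $\tS$ are closed.

\subsection{Construction of cages}

\begin{lemma}[Avoidance]\label{lem:avoid}
Let $A$ be an $\ell$-rectangle and $D>0$. For all large $N$ and every ball $P$ of radius $D$, the rectangle $A$ contains a horizontal path $h$ and a vertical path $v$ such that $\tf^N(h)\cap P=\varnothing$ and $\tf^{-N}(v)\cap P=\varnothing$.
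\end{lemma}

\begin{proof}
There are $U_1\ne U_2$ in $\Gamma$ with $\tf^j(A)\Rightarrow U_aA$ for $a=1,2$. By transitivity, $\tf^{jm}(A)\Rightarrow U_a^mA$ for all $m\ge1$. Roots are unique in $\Gamma$, so the elements $U_1^{-m}U_2^m$ are pairwise distinct, and $\dist(U_1^mA,U_2^mA)\to\infty$.

Write $N=jm+n$ with $0\le n<j$. For $N$ large, one of the two sets $\tf^n(U_a^mA)$ misses $P$. For this $a$, the set $A\cap\tf^{-jm}(U_a^mA)$ is horizontal in $A$, and its image by $\tf^N$ misses $P$. The same is true of a horizontal path close to it. The path $v$ is obtained in the same way from $\tf^{jm}(U_a^{-m}A)\Rightarrow A$.
\end{proof}

A \emph{cross} of a rectangle is the union of a vertical path and a horizontal path. It is path connected.

\begin{definition}[Cage]
An \emph{$\ell$-cage} around a bounded set $V\subset\tS$ is a finite family of $\ell$-rectangles with the following property: for every choice of a cross in each of them, every path from $V$ to infinity meets one of these crosses.
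\end{definition}

\begin{lemma}[Existence of cages]\label{lem:cage}
If the tracking geodesic of $x$ crosses $\ell\in\G$, then each lift $\tx$ has a neighbourhood with an $\ell$-cage around it.
\end{lemma}

\begin{proof}
With the notation of Theorem~\ref{thm:GM}, consider the rectangles $T^kUR_\ell$ and $T^k\tf^j(R_\ell)$, $k\in\Z$. We call this family the \emph{fence} along the axis of $T$. Translating it, we get a fence along every lift of $\ell$, contained in the $\delta$-neighbourhood of this lift for a uniform $\delta$.

Any cross of $T^k\tf^j(R_\ell)$ meets any cross of $T^kUR_\ell$ and any cross of $T^{k+1}UR_\ell$. So, for any choice of crosses, their union contains a path running from one end of the axis to the other. Consequently, a path joining the two components of the complement of the $\delta$-neighbourhood meets one of the crosses. We then say that it \emph{hits} the fence.

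Let $\wt\ell$ be a lift of $\ell$ crossed by the geodesic tracking $\tx$. Let $\mathcal B$ be its fence and $H^\pm$ the components of the complement of its $\delta$-neighbourhood. Labelling them suitably, there are $L\ge1$ and a ball $V$ centred at $\tx$ with $\tf^{L}(V)\subset H^+$ and $\tf^{-L}(V)\subset H^-$. Put $\delta'=\delta+L\max_y\dist(y,\tf(y))$.

Let $c$ be a path from $V$ to a point at distance more than $\delta'$ from $\wt\ell$. If this point is on the side of $H^+$, then $\tf^{-L}(c)$ joins $H^-$ to $H^+$, so $c$ hits $\tf^L(\mathcal B)$. If it is on the other side, then $c$ hits $\tf^{-L}(\mathcal B)$.

Since $\ell$ crosses itself, another lift of $\ell$ crosses $\wt\ell$. Translate it far along $\wt\ell$, in both directions. We get two lifts whose $\delta$-neighbourhoods together separate $V$ from all but a bounded part of the $\delta'$-neighbourhood of $\wt\ell$. Let $\mathcal B'$ and $\mathcal B''$ be their fences.

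If $P\supset V$ is a large ball, every path from $V$ to $\partial P$ therefore hits one of $\tf^{L}(\mathcal B)$, $\tf^{-L}(\mathcal B)$, $\mathcal B'$, $\mathcal B''$. The finitely many rectangles of these four families that meet $P$ form a cage around $V$.
\end{proof}

\subsection{Orbits through cages}

\begin{lemma}[Two cages]\label{lem:two}
Let $\Cg$ and $\Cg'$ be cages around $V$ and $V'$. There is $N_0$ with the following property. Suppose that $N\ge N_0$, $G\in\Gamma$ and $\tf^N(V)\cap GV'\ne\varnothing$. Then, for any vertical paths $v_A$ of the rectangles $A\in\Cg$, there is $A'\in\Cg'$ such that $\tf^N(\bigcup_Av_A)\cap GA'$ is vertical in $GA'$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be balls containing the rectangles of $\Cg$ and of $\Cg'$. The threshold in Lemma~\ref{lem:avoid} is invariant under $\Gamma$, so we may assume $G=\mathrm{Id}$. For $N$ large, this lemma gives horizontal paths $h_A\subset A$ with $\tf^N(h_A)\cap P'=\varnothing$, and vertical paths $v_{A'}\subset A'$ with $v_{A'}\cap\tf^N(P)=\varnothing$.

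If the conclusion fails, each $A'\in\Cg'$ contains a horizontal path $h_{A'}$ disjoint from $\tf^N(\bigcup_A v_A)$. Then the compact sets
\[Y=\tf^N\Big(\bigcup_{A\in\Cg}(v_A\cup h_A)\Big)\subset\tf^N(P),\qquad Y'=\bigcup_{A'\in\Cg'}(v_{A'}\cup h_{A'})\subset P'\]
are disjoint. Each cross making up $Y$ is connected and has a point outside $P'$. So $Y$ lies in the unbounded component of $\tS\setminus Y'$. Symmetrically, $Y'$ lies in the unbounded component of $\tS\setminus Y$.

Take $y\in\tf^N(V)\cap V'$. As $\Cg'$ is a cage, $y$ is not in the unbounded component of $\tS\setminus Y'$. Follow a path from $y$ to infinity until it first meets $Y'$. This piece of path stays outside that component, so it avoids $Y$, and it ends in $Y'$. Hence $y$ can be joined to infinity in $\tS\setminus Y$. This is impossible, because $\Cg$ is a cage and $y\in\tf^N(V)$.
\end{proof}

\begin{lemma}[One cage]\label{lem:one}
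Let $\Cg$ be a cage around $V$. There are $D$ and $N_0$ such that, for $N\ge N_0$:
\begin{enumerate}
\item if $\tf^N(y)\in V$, then $\tf^N(B(y,D))\cap A$ is vertical in $A$ for some $A\in\Cg$;
\item if $y\in V$ and $v_A$ is a vertical path of $A$ for each $A\in\Cg$, then $\tf^N(\bigcup_Av_A)$ meets $B(\tf^N(y),D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a ball containing $V$ and the rectangles of $\Cg$. The fixed point set of $\tf$ is nonempty and $\Gamma$-invariant. So we can choose $D$ such that every ball $B$ of radius $D$ contains two fixed points at distance greater than the diameter of $P$. No iterate of such a ball is contained in $P$. Therefore, if an iterate of $B$ meets $V$, it meets the union of any choice of crosses in $\Cg$.

For (1), Lemma~\ref{lem:avoid} gives vertical paths that avoid $\tf^N(B(y,D))$. Hence we cannot also choose, in every $A\in\Cg$, a horizontal path avoiding this set. For (2), the same lemma gives horizontal paths that avoid $\tf^{-N}(B(\tf^N(y),D))$. Hence this set meets some $v_A$.
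\end{proof}

\subsection{The gluing statement}

We record time and displacement together in the cocycle $\hpsi_n(x)=(n,\psi_n(x))\in\R\times H_1(S,\R)$. For $a\in\R\times H_1(S,\R)$ and $E>0$, consider the open set
\[Z(a,E)=\big\{f^n(y)\mid y\in S,\ n\in\Z,\ \|\hpsi_n(y)-a\|<E\big\}.\]
We say that $a$ is \emph{$E$-available} in a rectangle $A$ if the preimage of $Z(a,E)$ in $\tS$ contains a vertical path of $A$. As this preimage is open, it suffices that it contain a vertical subset of $A$.

The preimage is $\Gamma$-invariant, and $f^{\pm1}(Z(a,E))\subset Z(a,E+\max\|\hpsi_1\|)$. So availability passes from any $\ell$-rectangle to any other, with an increase of $E$ that depends only on the two rectangles.

\begin{lemma}\label{lem:step}
Let $V,V'$ have an $\ell$-cage and an $\ell'$-cage around them. There are $C,N_0$ such that, if $a$ is $E$-available in $R_\ell$, $N\ge N_0$, $\tx\in V$ and $\tf^N(\tx)\in\Gamma V'$, then $a+\hpsi_N(x)$ is $(E+C)$-available in $R_{\ell'}$.
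\end{lemma}

\begin{proof}
After a bounded increase of $E$, the vector $a$ is available in all the rectangles of the first cage. Apply Lemma~\ref{lem:two} to the corresponding vertical paths. We obtain a vertical subset of a translate $GA'$ of a rectangle of the second cage. Each of its points is $\tf^N(y)$ for some $y$ on one of these paths. The distances $\dist(y,\tx)$ and $\dist(\tf^N(y),\tf^N(\tx))$ are bounded in terms of the cages, so $\|\hpsi_N(y)-\hpsi_N(x)\|$ is bounded too. It remains to pass from $A'$ to $R_{\ell'}$.
\end{proof}

\begin{lemma}[Connections inside a class]\label{lem:class}
For $\ell,\ell'\in\G_i$ there is $C$ such that every vector that is $E$-available in $R_\ell$ is $(E+C)$-available in $R_{\ell'}$.
\end{lemma}

\begin{proof}
The property is transitive in $(\ell,\ell')$. Suppose first that an ergodic measure crosses both $\ell$ and $\ell'$. By Lemma~\ref{lem:cage}, a lift of a typical point $x$ has a neighbourhood with an $\ell$-cage and an $\ell'$-cage. Apply Lemma~\ref{lem:step} to one fixed return time $N\ge N_0$ of $x$ to this neighbourhood, and add $\|\hpsi_N(x)\|$ to the constant.

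In general, $\ell$ and $\ell'$ are crossed by measures of $\cl_i$, namely the periodic measures that they track. These are linked by a finite chain of transverse measures, and \eqref{eq:both} reduces the problem to the first case.
\end{proof}

Choose one $\ell_i$ in each $\G_i$. \emph{Available at $i$} will mean available in $R_{\ell_i}$.

\begin{proposition}[Gluing]\label{prop:glue}
Let $K_i\subset X_i$, $i\in I^+$, be compact sets. There are open sets $O_i\supset K_i$ and constants $C,N_0$ such that, for all $N\ge N_0$:
\begin{enumerate}
\item if $f^N(x)\in O_i$, then $\hpsi_N(x)$ is $C$-available at $i$;
\item if $a$ is $E$-available at $i$, $x\in O_i$ and $f^N(x)\in O_{i'}$, then $a+\hpsi_N(x)$ is $(E+C)$-available at $i'$;
\item if $a$ is $E$-available at $i$ and $x\in O_i$, then $Z(a+\hpsi_N(x),E+C)\neq\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cage}, $K_i$ is covered by the projections of the interiors of finitely many balls, each with an $\ell$-cage for some $\ell\in\G_i$. Let $O_i$ be the union of these projections. Only finitely many cages occur, so Lemma~\ref{lem:class} lets us pass between their rectangles and the corresponding $R_{\ell_i}$ at a uniform cost.

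Item (2) is then Lemma~\ref{lem:step}. Items (1) and (3) follow from the two parts of Lemma~\ref{lem:one}. Indeed, the orbit segments of length $N$ provided by that lemma start and end at a bounded distance from the endpoints of the lifted segment of $x$.
\end{proof}

\section{The shape of rotation sets --- proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}}\label{sec:shape}

Consider orbit segments with $n_k\to\infty$ whose empirical measures $\frac1{n_k}\sum_{j<n_k}\delta_{f^j(x_k)}$ converge to an invariant probability measure $m$. Write
\[m=m_0+\sum_{i\in J}m_i,\qquad m_i=m|_{X_i},\qquad J=\{i\in I^+\mid m(X_i)>0\}.\]
The next statement says that the chaotic part of $m$ can be removed and replaced at will, while $m_0$ is kept.

\begin{proposition}\label{prop:replace}
Let $s\ge1$, $\mu_1,\dots,\mu_s\in\bigcup_{i\in J}\cl_i$ and $\lambda_1,\dots,\lambda_s>0$. Then
\[\frac{\int\psi\dd m_0+\sum_l\lambda_l\,\rho(\mu_l)}{m_0(S)+\sum_l\lambda_l}\in\rho(f).\]
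\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. The constants implicit in $O(\varepsilon)$ depend only on $\max\|\hpsi_1\|$.

\emph{Step 1. Choice of neighbourhoods.} For each $l$, pick a $\mu_l$-typical point $z_l$, lying in the set $X_i$ of the class of $\mu_l$. Choose compact sets $K_i\subset X_i$, $i\in J$, containing these points, with $m_i(K_i)>0$ and $\sum_im_i(S\setminus K_i)<\varepsilon$. Let $O_i,C,N_0$ be given by Proposition~\ref{prop:glue}, and fix an integer $L>\max(N_0,C/\varepsilon,1/\varepsilon)$.

The $K_i$ lie in disjoint invariant sets of zero $m_0$-measure. So there are open sets $V_i$, with $K_i\subset V_i\subset O_i$ and union $V$, such that
\begin{enumerate}[label=(\roman*)]
\item $f^n(V_i)\cap V_{i'}=\varnothing$ for $i\ne i'$ and $0\le n\le L$;
\item the open set $\Omega=S\setminus\bigcup_{|n|\le L}f^n(\overline V)$ satisfies $m_0(S\setminus\Omega)<\varepsilon$.
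\end{enumerate}

By Birkhoff's theorem, $z_l$ returns to its set $V_i$ with a positive asymptotic frequency. Hence it has return times $N_{l,k}=\lambda_ln_k+o(n_k)$, and
\[\hpsi_{N_{l,k}}(z_l)=n_k\lambda_l\,(1,\rho(\mu_l))+o(n_k).\]

\emph{Step 2. Cutting and gluing.} For $k$ large, the segment of $x_k$ visits every $V_i$, $i\in J$, because $m(V_i)>0$. Cut $[0,n_k]$ at all the times of visit to $V$, and call a piece \emph{long} if its length exceeds $L$. There are at most $n_k/L$ long pieces. Let $a_k$ be the sum of the values of the cocycle $\hpsi$ along them.

We go through the pieces in order, keeping a running sum which, at each visit to a set $V_i$, is available at $i$.
\begin{itemize}
\item If the first piece is long, we start with Proposition~\ref{prop:glue}(1). Otherwise we start with the vector $0$, which is $1$-available everywhere.
\item A short piece between two visits is discarded. By (i), it does not change the index $i$.
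\item A long piece between two visits is added using Proposition~\ref{prop:glue}(2).
\item For each $l$, at one visit to the set $V_i$ containing $z_l$, we add $\hpsi_{N_{l,k}}(z_l)$, again using (2).
\item If the last piece is long, we finish with Proposition~\ref{prop:glue}(3). Otherwise we use the fact that availability implies $Z\ne\varnothing$.
\end{itemize}
The outcome is a point $y_k$ and an integer $n'_k$ such that
\begin{equation}\label{eq:glued}
\Big\|\hpsi_{n'_k}(y_k)-a_k-\sum_l\hpsi_{N_{l,k}}(z_l)\Big\|\le1+C\Big(\frac{n_k}L+s\Big)\le\varepsilon n_k+o(n_k).
\end{equation}

\emph{Step 3. The long pieces carry $m_0$.} Let $\chi$ be continuous, with $0\le\chi\le\1_\Omega$ and $\int(\1_\Omega-\chi)\dd m<\varepsilon$. Since $\Omega\subset S\setminus V$, we have
\[\|\chi m-m_0\|\le\int(1-\chi)\dd m_0+\sum_im_i(S\setminus V)<3\varepsilon,\qquad\int(\1_{S\setminus V}-\chi)\dd m<3\varepsilon.\]
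Let $e_k(j)$ be $1$ if the step from $j$ to $j+1$ belongs to a long piece, and $0$ otherwise. Except for the initial times of long pieces and the times within $L$ of $0$ or $n_k$, we have
\[\chi(f^j(x_k))\le e_k(j)\le\1_{S\setminus V}(f^j(x_k)).\]
There are at most $\varepsilon n_k+o(n_k)$ exceptions. As $S\setminus V$ is closed, it follows that
\[\limsup_k\frac1{n_k}\sum_{j<n_k}\big|e_k(j)-\chi(f^j(x_k))\big|=O(\varepsilon).\]
Since $a_k=\sum_je_k(j)\hpsi_1(f^j(x_k))$, we get $a_k/n_k=\int\hpsi_1\dd m_0+O(\varepsilon)$ for $k$ large.

Combining this with \eqref{eq:glued},
\[\frac{1}{n_k}\big(n_k',\psi_{n'_k}(y_k)\big)=\Big(m_0(S)+\sum_l\lambda_l,\ \int\psi\dd m_0+\sum_l\lambda_l\rho(\mu_l)\Big)+O(\varepsilon).\]
For small $\varepsilon$ this forces $n'_k\to+\infty$. We conclude by letting $\varepsilon\to0$, as $\rho(f)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
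Let $\mathcal J$ be the family of nonempty $J\subset I^+$ such that $C_J\subset\rho(f)$. For $J\in\mathcal J$, put
\[B_J=\{b\in Q\mid\conv(C_J\cup\{b\})\subset\rho(f)\}.\]
This set is compact. Since $0\in C_J$, it contains $0$ and is star-shaped about $0$. By definition, $C_J*B_J\subset\rho(f)$.

Conversely, let $r\in\rho(f)$. After extraction, $r=\int\psi\dd m$ for a limit $m$ of empirical measures, decomposed as above. Let $t=m_0(S)$. By ergodic decomposition, $\int\psi\dd m_0=tb$ for some $b\in Q$; we take $b=0$ if $t=0$. If $J=\varnothing$, then $r=b\in Q$.

Otherwise $r=tb+(1-t)c$ with $c\in C_J$. The convex combinations of the vectors $\rho(\mu)$, $\mu\in\bigcup_{i\in J}\cl_i$, are dense in $C_J$. Letting the $\mu_l$ and $\lambda_l$ vary in Proposition~\ref{prop:replace} and taking the closure, we get $\conv(C_J\cup\{b\})\subset\rho(f)$. So $J\in\mathcal J$, $b\in B_J$ and $r\in C_J*B_J$.
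\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The decomposition in Theorem~\ref{thm:A} has at most $2^{2g-2}$ terms. Modulo $W$, the first one maps to $\{0\}$, and $C_J*B_J$ has the same image as $C_J$. This gives (1). A point of $C_J*B_J$ lies in a convex subset of $\rho(f)$ containing $0$, which gives (2).

If $\dim W\le1$, then $Q\subset\rho(f)$ by Lemma~\ref{lem:segment}, and each $B_J$ is a segment or a point. The join of two convex sets is convex, so all the terms are convex. Finally, $V$ is spanned by $\erg(f)$, so Theorem~\ref{thm:GGL}(4) shows that $W$ lies in the kernel of $\wedge|_V$. This kernel has dimension at most $2g-\dim V$.
\end{proof}

\section{Examples --- proof of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}}\label{sec:ex}

Fix $g\ge2$ and a lower set $\D$. Let $(s_k,t_k)_{k\ge1}$ run through a countable dense subset of $\D\cap(0,\infty)^2$, taking each value infinitely often. For $x\in\T=\R/\Z$, we write $|x|$ for the distance from $x$ to $0$.

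\subsection{A skew product}

\begin{lemma}\label{lem:arith}
There are an irrational number $\alpha$, reduced fractions $p_k/q_k$ and integers $0<d_k<q_k$ such that, with $\theta_k=q_k\alpha-p_k$ and $w_k=q_k/(s_k+t_k)$:
\begin{enumerate}[label=(\alph*)]
\item $0<\theta_k<q_k^{-2}$ and $|2\theta_kw_k^3-1|<1/(2k)$;
\item $q_1\ge100$ and $q_{k+1}\theta_k\ge10k$;
\item $|d_k-t_kw_k|\le w_k/k$, and $|(d_{k+1}-d_k)\alpha|<q_k^{-2}$ in $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build open intervals $\Omega_k$, each relatively compact in the previous one, on which the conditions involving indices at most $k$ hold. For $k=1$, the requirements below that involve $k-1$ are omitted.

Take an irrational number in $\Omega_{k-1}$. There is $N$ such that, for all rotations with a nearby angle, any $N$ consecutive points of an orbit are $\frac12q_{k-1}^{-2}$-dense. Choose $p_k/q_k$ very close to this irrational number, so that $q_k$ is very large. More than $N$ consecutive integers $d\in(0,q_k)$ satisfy $|d-t_kw_k|\le w_k/k$. One of them, $d_k$, satisfies $|(d_k-d_{k-1})p_k/q_k|\le\frac12q_{k-1}^{-2}$ in $\T$.

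Let $\Omega_k$ be the set of $\alpha$ such that $|2\theta_kw_k^3-1|<1/(2k)$. On it, $\theta_k$ is comparable to $q_k^{-3}$, with constants depending only on $(s_k,t_k)$. Also, replacing $p_k/q_k$ by $\alpha$ changes $(d_k-d_{k-1})p_k/q_k$ by at most $\theta_k$. So all the conditions hold if $q_k$ is large enough. The point $\alpha\in\bigcap_k\Omega_k$ is irrational because $0<\theta_k\to0$.
\end{proof}

From (a) and (b) we get
\begin{equation}\label{eq:sums}
q_{k+1}\ge10q_k^2,\qquad\sum_kq_k\theta_k\le\frac1{50},\qquad\sum_{j>k}q_j\theta_j\le\frac{\theta_k}{5k}.
\end{equation}
Writing $n\alpha=np_k/q_k+n\theta_k/q_k$, we also get
\begin{equation}\label{eq:sep}
|n\alpha|\ge\frac1{2q_k}\quad\text{for }0<n<q_k,\qquad\qquad|n\alpha|\ge\theta_k\quad\text{for }0<n<\frac1{2\theta_k}.
\end{equation}

Set $b_1=0$, then $b_{k+1}=b_k+3\theta_k$ for $k\le g-2$, and $b_{k+1}=b_k+2\theta_k$ for $k\ge g-1$. Let
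\[\Delta_k=[b_k,b_k+2\theta_k),\qquad\Delta=\bigcup_k\Delta_k,\qquad\beta=\lim_kb_k,\qquad\xi=\beta+\lim_kd_k\alpha\in\T.\]
The set $\Delta$ is a union of $g-1$ intervals with disjoint closures, the last of which ends at $\beta$. For $k\ge g-1$ we have
\begin{equation}\label{eq:beta}
\beta-b_k=(2+o(1))\theta_k\le3\theta_k,\qquad|\xi-\beta-d_k\alpha|\le2q_k^{-2}.
\end{equation}
In particular $\xi\ne\beta$, by \eqref{eq:sep}. Define a map of $\T\times\Z/2$ by
\[\tau(x,i)=(x+\alpha,\ i+\1_\Delta(x)).\]

The tower $E_k=\bigcup_{n=1}^{q_k}\big([b_k,b_k+\theta_k)+n\alpha\big)$ has disjoint floors, and its top floor is the right half of $\Delta_k$. Hence
\[\1_{E_k}(x+\alpha)-\1_{E_k}(x)=\1_{\Delta_k}(x)\pmod2.\]
For $k'>k$, the interval $\Delta_{k'}$ lies in $[b_k+2\theta_k,b_k+4\theta_k)$, so it is disjoint from $E_k$ by \eqref{eq:sep}.

Put $\sigma_k=\sum_{j\le k}\1_{E_j}\bmod2$. By \eqref{eq:sums}, $\sigma_k$ converges almost everywhere to a function $\sigma$, and $\{\sigma=1\}$ has measure $e\le1/50$. For $j\in\Z/2$, let $\mu_j$ be the image of Lebesgue measure by $x\mapsto(x,j+\sigma(x))$. The measures $\mu_0,\mu_1$ are $\tau$-invariant and ergodic. There are no other ergodic probability measures, since any invariant measure projects to Lebesgue measure and so is absolutely continuous with respect to $\mu_0+\mu_1$.

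\begin{lemma}\label{lem:support}
The measure $\mu_0$ has full support.
\end{lemma}

\begin{proof}
The function $\sigma_{k-1}$ has at most $4q_{k-1}$ discontinuities. So, for $k$ large, a given open interval contains a subinterval of length $5/q_k$ on which $\sigma_{k-1}$ is constant. This subinterval contains a floor of $E_k$ and an interval of length $\theta_k$ disjoint from $E_k$. On these two intervals $\sigma_k$ takes different values. By \eqref{eq:sums}, $\sigma=\sigma_k$ outside a set of measure less than $\theta_k$. Thus $\sigma$ takes both values with positive measure in the given interval.
\end{proof}

\subsection{The flow}

Take two copies, called \emph{sheets} $0$ and $1$, of the flat torus $\T\times[0,1]/(x,1)\sim(x+\alpha,0)$. Slit both along $\Delta\times\{1/2\}$ and glue them crosswise. We obtain a double cover of the torus branched at $2g-2$ points. It is a Riemann surface of genus $g$, which we identify with $S$. The form $\mathrm dx$ lifts to a smooth closed form whose zeros are nondegenerate saddles at the branch points. Going upwards, its leaves induce the map $\tau$ on the section $\T\times\{0\}\times\Z/2$.

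We add four rest points. In coordinates $(x,y)$ centred at a point of height $1/4$, replace $\mathrm dx$ by $\mathrm dH$, where $H=x\,\chi(x^2+y^2)$. Here $\chi$ is smooth and nondecreasing, $\chi(u)=u^n$ near $0$, and $\chi=1$ outside a small neighbourhood of $0$. Since $\partial_xH>0$ away from the origin, the return map is unchanged. We do this with $n=1$ at abscissa $\beta$ on sheet $0$. We do it with $n=2$ at abscissa $\beta$ on sheet $1$, and at abscissa $\xi$ on both sheets. Call $\eta$ the resulting closed form.

Given a smooth area form $\omega$, the equation $\iota_X\omega=-\eta$ defines a smooth vector field, whose flow $\phi^t$ preserves $\omega$ and has $2g+2$ rest points. Let $r(x,i)$ be the return time to the section. It is bounded below by a positive constant and continuous outside a finite set.

\begin{lemma}[Return times]\label{lem:roof}
One can choose $\omega$ and constants $c,C>0$ such that:
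\begin{enumerate}
\item $r(x,0)\sim|x-\beta|^{-1/3}$ as $x\to\beta$;
\item $r(x,1)\ge c|x-\beta|^{-3/5}$, and $r(x,i)\ge c|x-\xi|^{-3/5}$ for $i=0,1$;
\item $r(x,i)\le C\big(|x-\beta|^{-3/5}+|x-\xi|^{-3/5}+\sum_{b\in\partial\Delta}\big|\log|x-b|\big|\big)$;
\item $\int r\dd\mu_0=\int r\dd\mu_1=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing a nondegenerate saddle takes a logarithmic time. Near each added rest point, take $\omega=\kappa\,\mathrm dx\wedge\mathrm dy$ with $\kappa$ constant. The leaf $\{H=a\}$ passes this point in time $\kappa\int\mathrm dy/\partial_xH+O(1)$. Near the origin $H$ is homogeneous of degree $2n+1$. Rescaling by $|a|^{1/(2n+1)}$ shows that this time is equivalent to $\kappa C_n|a|^{-(2n-1)/(2n+1)}$ as $a\to0$, with $0<C_n<\infty$. A suitable choice of $\kappa$ gives (1)--(3).

These three properties only depend on the germs of $\omega$ at the rest points. So we may first choose $\omega$ with total area $\int(r(x,0)+r(x,1))\dd x$ less than $1/10$. Then both integrals in (4) are less than $1/10$.

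Adding area in a horizontal band of sheet $i$, just above the section, adds any prescribed constant $\lambda_i>0$ to $r(\cdot,i)$. This increases $\int r\dd\mu_j$ by $(1-e)\lambda_j+e\lambda_{1-j}$. Since $e\le1/50$, there are positive $\lambda_0,\lambda_1$ for which (4) holds.
\end{proof}

Let $h(x,i)\in H_1(S,\R)$ be the displacement along the return of $(x,i)$. It is bounded and continuous outside a finite set. Put $u_j=\int h\dd\mu_j$. Counting crossings, the intersection number of $u_j$ with the circle $\T\times\{0\}\times\{i\}$ is, up to a common sign, $1-e$ if $i=j$ and $e$ otherwise. So $u_0$ and $u_1$ are linearly independent.

The ergodic measures of the flow are the Dirac masses at the rest points and the suspensions of $\mu_0$ and $\mu_1$. By Lemma~\ref{lem:roof}(4), it follows that $\erg(\phi^1)=\{0,u_0,u_1\}$.

\subsection{Computation of the rotation set}

Given a large time scale $L$, let $k^*$ be the largest $k$ such that $q_k\le L^{9/10}$. The \emph{type} of $(x,i)$ at this scale is $i+\sigma_{k^*}(x)\in\Z/2$. Along an orbit of $\tau$, the type changes exactly at the steps where $x\in\Delta_k$ for some $k>k^*$. We call such a step a \emph{switch} of level $k$. At a switch we have $\sigma_{k^*}(x)=0$, so the type just before it equals the sheet.

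\begin{lemma}[Averages]\label{lem:average}
Let $\varphi$ be bounded on $\T\times\Z/2$ and continuous outside a finite set. If $(x_n,i_n)_{0\le n<N}$ is an orbit segment of $\tau$ with $N=O(L)$, all of whose points have type $j$, then
\[\sum_{n<N}\varphi(x_n,i_n)=N\int\varphi\dd\mu_j+o(L)\]
as $L\to\infty$, uniformly in the segment.
\end{lemma}

\begin{proof}
Fix $k_0$. By \eqref{eq:sep}, the segment visits each floor of $E_k$ at most $2N\theta_k+1$ times. Also $\sum_{k\le k^*}q_k=o(L)$. Hence $i_n=j+\sigma_{k_0}(x_n)$ for all but $2N\sum_{k>k_0}q_k\theta_k+o(L)$ values of $n$.

The function $x\mapsto\varphi(x,j+\sigma_{k_0}(x))$ is Riemann integrable, so its Birkhoff averages under the rotation converge uniformly to its integral. It remains to let $k_0\to\infty$.
\end{proof}

Apply this to $h$, and to $\min(r,M)$ with $M$ large. We find that $N$ consecutive returns of type $j$ have
\begin{equation}\label{eq:run}
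\text{displacement }Nu_j+o(L)\qquad\text{and}\qquad\text{duration at least }N-o(L).
\end{equation}
Write $\Psi(s,t)=(su_0+tu_1)/(1+s+t)$.

\begin{proposition}\label{prop:upper}
One has $\rho(\phi^1)\subset\overline{\Psi(\D)}$.
\end{proposition}

\begin{proof}
Consider flow segments of duration $L\to\infty$. Each consists of $O(L)$ complete returns and at most two further pieces, of bounded displacement. If the complete returns contain no switch, then by \eqref{eq:run} the mean displacement is within $o(1)$ of $[0,u_0]\cup[0,u_1]\subset\overline{\Psi(\D)}$.

Suppose there is a switch of level $k>k^*$, at a point $(x,i)$. Then $q_k^{6/5}>L^{27/25}$. By Lemma~\ref{lem:roof}(2), the segment therefore contains no complete return starting within $6q_k^{-2}$ of $\xi$, or within $6q_k^{-2}$ of $\beta$ on sheet $1$.

By \eqref{eq:beta}, $|x-\beta|\le3q_k^{-2}$, so $i=0$. Thus every switch goes from type $0$ to type $1$, and there is only one. Let $N_0$ and $N_1$ be the numbers of complete returns before and after it. Again by \eqref{eq:beta}, the points $x+d_k\alpha$ and $x-(q_k-d_k)\alpha$ are within $6q_k^{-2}$ of $\xi$. Hence $N_0<q_k-d_k$ and $N_1<d_k$.

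By Lemmas~\ref{lem:roof}(1) and \ref{lem:arith}(a), the switch itself lasts at least $(1-o(1))w_k$. In particular $w_k=O(L)$. With Lemma~\ref{lem:arith}(c) and \eqref{eq:run}, we obtain
\[N_0\le s_kw_k+o(L),\qquad N_1\le t_kw_k+o(L),\qquad L\ge N_0+N_1+w_k-o(L),\]
and the displacement is $N_0u_0+N_1u_1+o(L)$.

Put $N'_0=\min(N_0,s_kw_k)$, $N'_1=\min(N_1,t_kw_k)$ and $w=\max(w_k,L-N'_0-N'_1)$. Then $N'_0+N'_1+w=L+o(L)$, so the mean displacement is $\Psi(N'_0/w,N'_1/w)+o(1)$. Finally, $(N'_0/w,N'_1/w)\in[0,s_k]\times[0,t_k]\subset\D$.
\end{proof}

\begin{proposition}\label{prop:lower}
One has $\overline{\Psi(\D)}\subset\rho(\phi^1)$.
\end{proposition}

\begin{proof}
The segments $[0,u_j]$ lie in $\rho(\phi^1)$ by Lemma~\ref{lem:segment}. Fix a value $(s,t)$ of the sequence $(s_k,t_k)$, and $0<s'<s$, $0<t'<t$. By density it suffices to show that $\Psi(s',t')\in\rho(\phi^1)$.

Let $k\to\infty$ along the indices with $(s_k,t_k)=(s,t)$. Then $w_k$ is proportional to $q_k$, and $\theta_k$ is comparable to $q_k^{-3}$. Put $N_0=\lfloor s'w_k\rfloor$ and $N_1=\lfloor t'w_k\rfloor$. For $k$ large, $N_0<q_k-d_k$ and $N_1<d_k$.

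For $x_0\in[b_k,b_k+\theta_k/k]$, consider the points $x_n=x_0+n\alpha$ with $-N_0\le n\le N_1$. By \eqref{eq:sep} and \eqref{eq:beta}:
\begin{itemize}
\item they are at mutual distance at least $1/(2q_k)$;
\item all are at distance at least $1/(4q_k)$ from $\xi$;
\item all but $x_0$ are at distance at least $1/(4q_k)$ from $\beta$.
\end{itemize}
We can choose $x_0$ so that, in addition, they are all at distance at least $\theta_k/(10gk)$ from $\partial\Delta$. Indeed, by \eqref{eq:sep}, each of the $2g-2$ points of $\partial\Delta$ excludes at most one interval of values of $x_0$, of length $\theta_k/(5gk)$.

Follow the orbit of $(x_0,0)$ along these returns, and use the scale $L=q_k$, for which $k^*=k-1$. The only switch is at $n=0$, from type $0$ to type $1$. By \eqref{eq:run}, the displacement is $N_0u_0+N_1u_1+o(q_k)$. The switch lasts $(1+o(1))(2\theta_k)^{-1/3}=w_k+o(q_k)$.

We now estimate the duration of the other returns. Given $\delta>0$, choose $M$ such that $r\le M$ at distance more than $\delta$ from $\partial\Delta\cup\{\xi\}$. By Lemma~\ref{lem:average}, truncating these return times at $M$ gives a sum at most $N_0+N_1+o(q_k)$. By Lemma~\ref{lem:roof}(3) and the spacing of the $x_n$, what the truncation removes is at most
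\[C'\sum_{1\le l\le2\delta q_k+1}(q_k/l)^{3/5}+O(\log q_k)\le C''\delta^{2/5}q_k+o(q_k),\]
with $C',C''$ independent of $\delta$ and $k$. As $\delta$ is arbitrary, and in view of the lower bound in \eqref{eq:run}, the total duration is $N_0+N_1+w_k+o(q_k)$. The mean displacement therefore tends to $\Psi(s',t')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The two propositions give $\rho(\phi^1)=\overline{\Psi(\D)}$. The suspension of $\mu_0$ is ergodic for the flow, and has full support by Lemma~\ref{lem:support}. It is then ergodic for $\phi^t$ for all but countably many $t>0$, and for such $t$ the map $\phi^t$ is topologically transitive. Replacing $X$ by $tX$ multiplies both rotation sets by $t$, and we replace $u_j$ by $tu_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Start from a flow in genus $2$ with rotation set \eqref{eq:sqrt}. By Corollary~\ref{cor:B}(3), the plane spanned by $u_0,u_1$ is isotropic. This settles the case $g=2$.

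For $g>2$, blow up one of the four added rest points. The vector field has zero linear part there, so the flow extends by the identity to the new boundary circle. Glue to this circle a surface of genus $g-2$ with one boundary component, and define $f$ on it as follows.
\begin{itemize}
\item In each of $h$ disjoint one-holed tori, push two points once along two loops forming a homology basis. Each push is supported away from the other point.
\item In each of $d-2$ further handles, push a point once along a nonseparating simple loop, with support in an annulus.
\item Elsewhere, let $f$ be the identity.
\end{itemize}
The rotation set of $f$ is the union of those of the invariant pieces, which span independent and mutually $\wedge$-orthogonal subspaces. So $\dim V=2h+d$, and the kernel of $\wedge|_V$ is spanned by $u_0$, $u_1$ and the $d-2$ simple loops. The intersection of $\rho(f)$ with the plane of $u_0,u_1$ is the set \eqref{eq:sqrt}. Hence $\rho(f)$ is not a countable union of convex sets.
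\end{proof}

\begin{thebibliography}{LCT22}

\bibitem[ABP23]{ABP}
J.~Alonso, J.~Brum and A.~Passeggi.
On the structure of rotation sets in hyperbolic surfaces.
\emph{J. Lond. Math. Soc. (2)}, 107(4):1173--1241, 2023.

\bibitem[AZJ21]{AZJ}
S.~Addas-Zanata and B.~de Paula Jacoia.
A condition that implies full homotopical complexity of orbits for surface homeomorphisms.
\emph{Ergodic Theory Dynam. Systems}, 41(1):1--47, 2021.

\bibitem[GGL23]{GGL}
A.~Garc\'ia-Sassi, P.-A.~Guih\'eneuf and P.~Lessa.
Geodesic tracking and the shape of ergodic rotation sets.
arXiv:2312.06249.

\bibitem[GM22]{GM}
P.-A.~Guih\'eneuf and E.~Militon.
Homotopic rotation sets for higher genus surfaces.
\emph{Mem. Amer. Math. Soc.}; arXiv:2201.08593.

\bibitem[Gui25a]{Ga}
P.-A.~Guih\'eneuf.
A rotational hyperbolic theory for surface homeomorphisms.
arXiv:2511.14232.

\bibitem[Gui25b]{Gb}
P.-A.~Guih\'eneuf.
Surface homeomorphisms with big rotation set.
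arXiv:2511.15220.

\bibitem[Koc75]{Koc}
A.~V.~Kochergin.
Mixing in special flows over a rearrangement of segments and in smooth flows on surfaces.
\emph{Mat. Sb.}, 96(138):471--502, 1975.

\bibitem[LCT18]{LCT1}
P.~Le Calvez and F.~Tal.
Forcing theory for transverse trajectories of surface homeomorphisms.
\emph{Invent. Math.}, 212(2):619--729, 2018.

\bibitem[LCT22]{LCT2}
P.~Le Calvez and F.~Tal.
Topological horseshoes for surface homeomorphisms.
\emph{Duke Math. J.}, 171(12):2519--2626, 2022.

\bibitem[MT02]{MT}
H.~Masur and S.~Tabachnikov.
Rational billiards and flat structures.
In \emph{Handbook of dynamical systems}, Vol.~1A, pages 1015--1089. North-Holland, 2002.

\bibitem[MZ89]{MZ}
M.~Misiurewicz and K.~Ziemian.
Rotation sets for maps of tori.
\emph{J. Lond. Math. Soc. (2)}, 40(3):490--506, 1989.

\bibitem[Oxt53]{Oxt}
J.~Oxtoby.
Stepanoff flows on the torus.
\emph{Proc. Amer. Math. Soc.}, 4(6):982--987, 1953.

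\bibitem[Pol92]{Pol}
M.~Pollicott.
Rotation sets for homeomorphisms and homology.
\emph{Trans. Amer. Math. Soc.}, 331(2):881--894, 1992.

\bibitem[PZ04]{PZ}
D.~Papini and F.~Zanolin.
Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells.
\emph{Fixed Point Theory Appl.}, 2004(2):113--134.

\bibitem[Vee69]{Vee}
W.~A.~Veech.
Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2.
\emph{Trans. Amer. Math. Soc.}, 140:1--33, 1969.

\end{thebibliography}
\end{document}
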